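\documentclass[a4paper,leqno]{article}
\usepackage{latexsym,amssymb,amsmath,amsthm}
\usepackage[english]{babel}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}
\newcommand{\cM}{\mathcal M}

\begin{document}

\title{Dissipation rates and H\"older regularity in the inviscid limit of
stochastic damped 2D Navier-Stokes equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study how fast the enstrophy dissipation of stationary solutions of the
stochastic damped 2D Navier-Stokes equations vanishes with the viscosity $\nu$.
For every damping $\gamma>0$, we prove that it is bounded in probability by a
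positive power of $\nu$ if and only if the curl of the noise has some positive
Sobolev regularity. In this case the vorticity is H\"older continuous and the
velocity is Lipschitz continuous, with bounds uniform in $\nu$, and the mean
dissipation is at most $C\exp(-c\sqrt{|\log\nu|\log|\log\nu|})$.
For any noise with finite enstrophy input, the mean dissipation vanishes even
when $\gamma\to0$, provided $\gamma|\log\nu|^{2/3}\to\infty$.
\end{abstract}
\noindent
{\bf MSC2020}: 60H15, 60G10, 35Q35, 76F55.\\
{\bf Keywords}: Inviscid limits, enstrophy dissipation, Ekman friction,
invariant measures, moduli of continuity.

\section{Introduction}
A thin layer of fluid loses energy by friction with the bottom. The usual model
for such a layer under random stirring is
\begin{equation}\label{vel}
\begin{cases}
du+[-\nu \Delta u+(u\cdot \nabla)u +\gamma u +\nabla p]dt=dw&\\
\nabla \cdot u=0&
\end{cases}
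\end{equation}
which we consider on the two dimensional torus. Here $\nu>0$ is the viscosity,
$\gamma>0$ is the damping and $w$ is a Wiener process. Let $\xi$ be the
vorticity and $\mu^\nu$ an invariant measure for it. The noise injects enstrophy
at a fixed rate $Q$, and viscosity removes it at the mean rate
\[
\cD^\nu=\nu\int\|\nabla\xi\|_{L^2}^2\,d\mu^\nu(\xi).
\]

Bernard \cite{Ber} argued that friction suppresses the enstrophy anomaly, and
that the vorticity increments then scale with a positive power of the distance.
Constantin and Ramos \cite{CR} proved the absence of anomaly for a deterministic
force in the plane, and Wagner \cite{Wag} extended this to the $p$-enstrophies.
For system \eqref{vel}, Bessaih and Ferrario \cite[Theorem 4.4]{BF14} proved that
$\cD^\nu\to0$ as $\nu\to0$ with $\gamma$ fixed. These proofs rely on compactness,
so they give no rate and no explicit range in which $\gamma$ may vanish with
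$\nu$. Logarithmic rates are known on finite time intervals for scalars advected
by Sobolev fields \cite{BN1,MS}.

As for the regularity of the inviscid regime with arbitrary $\gamma>0$, there are
attractors with vorticity in $L^p$ \cite{CIZ} and invariant measures with
vorticity in $L^\infty$ \cite{BF20}. Bai, Feng and Zhao \cite{BFZ} recently
obtained uniform bounds on $\nabla\xi$, and mixing, when the damping is large and
the noise is bounded. We know of no earlier H\"older bound for small damping.

In this paper we prove three results, valid for every choice of the invariant
measures. First, if $Q<\infty$, then
\begin{equation}\label{range}
\cD^\nu\to0\qquad\text{whenever }\ \nu\to0\ \text{ and }\
\gamma|\log\nu|^{2/3}\to\infty .
\end{equation}
Next, let $\gamma>0$ be fixed, however small, and let the curl of $w$ take values
in $H^\sigma$ for some $\sigma>0$. Then
\begin{equation}\label{meanrate}
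\cD^\nu\le C\exp\Big(-c\sqrt{|\log\nu|\,\log|\log\nu|}\Big)
\end{equation}
for small $\nu$. Finally, under the same assumption, there is a deterministic
$\alpha>0$ such that the three random variables
\begin{equation}\label{three}
\|\nabla u\|_{L^\infty},\qquad \|\xi\|_{C^\alpha},\qquad
\frac{\nu\|\nabla\xi\|^2_{L^2}}{\nu^\alpha}
\end{equation}
are bounded in $\mu^\nu$-probability, uniformly in $\nu\le1$. Thus the
dissipation obeys a power law bound, and the vorticity increments satisfy an
almost sure upper bound of the form predicted by Bernard. The assumption on the
noise is also necessary for a power law bound on the dissipation over a unit
time interval. We do not prove a power law for the mean $\cD^\nu$ itself; see
Remark \ref{rem-final}.

The main new tool is the functional
\[
\sup_{x\ne y}\ \Big(\log\frac{15}{|x-y|}\Big)^2
\Big(e^{C|\xi(x)-\xi(y)|/\gamma}-1\Big),
\]
which decays exponentially along the unforced equations, whatever the size of the
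solution. To use it, we replace the white noise by small kicks at stopping times.
Several other ingredients are borrowed. The two point maximum principle is in the
spirit of Kiselev, Nazarov and Volberg \cite{KNV}. Regularity exponents that
deteriorate in time appear in \cite{BC,BN2}. The flux estimate is a variant of
the locality and commutator estimates of \cite{CCFS,MS}.

The paper is arranged as follows. Section 2 contains the notation, the
assumptions on the noise and the estimates of the nonlinear term. In Section 3 we
prove the bounds which are uniform in the viscosity. The results on the
dissipation are obtained in Section 4, where we also treat a deterministic force.

\section{Notation and assumptions}
Let $D=[-\pi,\pi]^2$ with periodic boundary conditions and with Lebesgue measure
normalized to one. We write $\|\cdot\|_p$ for the norm of $L^p(D)$,
$\langle\cdot,\cdot\rangle$ for the scalar product of $L^2(D)$ and
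$f=\sum_kf_ke^{ik\cdot x}$. The Sobolev spaces $H^a$ consist of functions with
zero mean. For points of $D$, $|x-y|$ is the periodic distance, so that
$|x-y|\le\pi\sqrt2<5$. We set
\[
[f]_\alpha=\sup_{x\neq y}\frac{|f(x)-f(y)|}{|x-y|^\alpha},\qquad
\|f\|_{C^\alpha}=\|f\|_\infty+[f]_\alpha,\qquad l(r)=\log\frac{15}r .
\]
Note that $l>1$ on $(0,5]$. The constants in the lemmas of this section are
absolute.

The vorticity $\xi=\nabla^\perp\cdot u$ solves
\begin{equation}\label{vort}
d\xi+[-\nu\Delta\xi+u\cdot\nabla\xi+\gamma\xi]dt=dW,
\qquad u=\nabla^\perp\Delta^{-1}\xi .
\end{equation}
As in \cite{BF14}, the noise is
\[
W(t,x)=2\sum_{k\in\Z^2_+}|k|\sqrt{q_k}\,
[\beta_k(t)\cos(k\cdot x)+\beta'_k(t)\sin(k\cdot x)].
\]
Here $\Z^2_+$ contains one element of each pair $\pm k\ne0$, $q_{-k}=q_k\ge0$,
and the $\beta_k,\beta_k'$ are independent standard real Brownian motions. We
always assume
\[
0<Q:=\sum_{k\neq0}|k|^2q_k<\infty,
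\qquad\text{and we set}\qquad Q_{>N}=\sum_{|k|>N}|k|^2q_k .
\]
Some results require that
\begin{equation}\label{H}
\sum_{k\ne0}|k|^{2+2\sigma}q_k<\infty\qquad\text{for some }\sigma\in(0,1).
\end{equation}
This holds for the finite dimensional noises of \cite{BF14}, and it implies
\begin{equation}\label{incr}
\E|W(1,x)-W(1,y)|^2\le C|x-y|^{2\sigma}.
\end{equation}
No nondegeneracy of the noise is needed.

We begin with a classical estimate for the Biot-Savart law.

\begin{lemma}\label{BS}
Let $|\xi(x)-\xi(y)|\le m(l(|x-y|))$ for all $x\neq y$, where
$m:(0,\infty)\to[0,\infty)$ is nonincreasing. Then, with $r=|x-y|$,
\[
|u(x)-u(y)|\le C_0\,r\int_0^{l(r)}m(\lambda)\,d\lambda .
\]
In particular $|u(x)-u(y)|\le2C_0\|\xi\|_\infty\, r\,l(r)$.
\end{lemma}
\begin{proof}
The Biot-Savart kernel satisfies $|K(h)|\le C|h|^{-1}$ and
$|\nabla K(h)|\le C|h|^{-2}$, and
\[
u(x)-u(y)=\int_D[K(x-x')-K(y-x')]\,[\xi(x')-\xi(x)]\,dx'.
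\]
The region $|x'-x|\le2r$ contributes at most
$Cr\,m(l(2r))\le Cr\int_{2r}^{3r}m(l(s))\frac{ds}s$. The rest contributes at
most $Cr\int_{2r}^{15}m(l(s))\frac{ds}s$. Now substitute $\lambda=l(s)$.
\end{proof}

Let $\chi$ be smooth, radial and nonincreasing, with $\chi(k)=1$ for $|k|\le1$
and $\chi(k)=0$ for $|k|\ge2$. Let $S_j$ be the Fourier multiplier
$\chi(2^{-j}k)$ and $P_i=S_i-S_{i-1}$, so that $\xi=\sum_{i\ge0}P_i\xi$. Let
$\cM$ be the Hardy-Littlewood maximal operator and $\cM^2=\cM\circ\cM$. We shall
use the following standard inequalities (see, e.g., \cite{St}), where
$2\le p<\infty$ and $C$ does not depend on $p$:
\begin{gather}
\|\nabla u\|_p\le Cp\|\xi\|_p,\qquad \|\cM f\|_p\le C\|f\|_p,\label{CZ}\\
\Big\|\Big(\sum_i(\cM^2P_i\xi)^2\Big)^{1/2}\Big\|_4\le C\|\xi\|_4 .\label{FS}
\end{gather}
The last one combines the Fefferman-Stein and Littlewood-Paley inequalities. We
also need the pointwise inequality for Sobolev functions
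\begin{equation}\label{Haj}
|u(x)-u(y)|\le C|x-y|\,[\cM(\nabla u)(x)+\cM(\nabla u)(y)].
\end{equation}
The enstrophy above the frequency $2^j$ and the flux through this frequency are
\[
Z_j(\xi)=\langle(I-S_j)\xi,\xi\rangle,\qquad
\Pi_j(\xi)=\langle u\cdot\nabla\xi,S_j\xi\rangle
=-\langle u\cdot\nabla\xi,(I-S_j)\xi\rangle .
\]

\begin{lemma}\label{flux}
For $\xi\in H^1$ and $j\ge0$,
\[
|\Pi_j(\xi)|\le C\sum_{i\ge0}2^{-|i-j|/2}\int_D\cM(\nabla u)\,(\cM^2P_i\xi)^2\,dx .
\]
\end{lemma}
\begin{proof}
Put $U=\cM(\nabla u)$ and $g_i=\cM^2P_i\xi$. We have $2\Pi_j=B(\xi,\xi)$ for the
symmetric form
\begin{align*}
B(f,g)&=\langle u\cdot\nabla f,S_jg\rangle+\langle u\cdot\nabla g,S_jf\rangle\\
&=\int_D g(x)\int_{\R^2}\varphi_j(x-y)\,[u(y)-u(x)]\cdot\nabla f(y)\,dy\,dx,
\end{align*}
where $\varphi_j$ is the kernel of $S_j$. We claim that
\begin{equation}\label{claim}
|B(P_i\xi,g)|\le C2^{-|i-j|}\int_DU\,g_i\,\cM g\,dx .
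\end{equation}
Let $f=P_i\xi$. The function $2^j|h||\varphi_j(h)|$ has a radially decreasing
majorant with integral at most $C$. Hence \eqref{Haj} gives
$|B(f,g)|\le C2^{-j}\int U\,\cM(\nabla f)\,\cM g$. Since
$|\nabla f|\le C2^i\cM f$, this proves \eqref{claim} for $i\le j+4$.

If $i\ge j+5$, then $S_jf=0$ and the spectrum of $f\nabla S_jg$ lies in
$|k|>2^{i-2}$. Therefore
\[
B(f,g)=-\int_Df\,(u-S_{i-3}u)\cdot\nabla S_jg\,dx .
\]
Now \eqref{claim} follows from $|u-S_{i-3}u|\le C2^{-i}U$ and
$|\nabla S_jg|\le C2^j\cM g$.

By \eqref{claim} and symmetry,
$|B(P_i\xi,P_{i'}\xi)|\le C2^{-|i-j|/2}2^{-|i'-j|/2}\int Ug_ig_{i'}$.
We sum over $i,i'$ and apply the Cauchy-Schwarz inequality.
\end{proof}

Next we add up these fluxes with a slowly growing weight. Given integers
$j_0\ge0$ and $J$, and a real number $p$ with $4\le p\le J/8$, set
\[
\omega_i=\exp\Big(\frac pJ\min\{(i-j_0)_+,J\}\Big),
\]
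\begin{equation}\label{Phi}
\Phi(\xi)=\|\xi\|_2^2+\sum_j(\omega_{j+1}-\omega_j)Z_j(\xi),\qquad
\Pi(\xi)=\sum_j(\omega_{j+1}-\omega_j)\Pi_j(\xi).
\end{equation}
Then $\Phi(\xi)=\sum_k\omega(k)|\xi_k|^2$, where $1\le\omega(k)\le e^p$,
$\omega(k)=1$ for $|k|\le2^{j_0}$, and $\omega(k)\ge\omega_i$ for $|k|\ge2^i$.
In particular $\omega(k)=e^p$ for $|k|\ge2^{j_0+J}$.

\begin{lemma}\label{wflux}
For $\xi\in H^1$,
\[
|\Pi(\xi)|\le C\,\frac pJ\,\|\nabla u\|_p\,\Phi(\xi)^{1-2/p}\,\|\xi\|_4^{4/p}.
\]
\end{lemma}
\begin{proof}
We have $\omega_{j+1}-\omega_j\le\frac{2p}Je^{|i-j|/8}\omega_i$ and
$e^{1/8}<\sqrt2$. So Lemma \ref{flux} gives $|\Pi|\le C\frac pJ\int Ug\,dx$,
with $g=\sum_i\omega_ig_i^2$. On the spectrum of $P_i$ we have
$\omega(k)\ge\omega_i/2$, whence $\|g\|_1\le C\Phi(\xi)$. By \eqref{FS},
$\|g\|_2\le Ce^p\|\xi\|_4^2$. We conclude by \eqref{CZ} and
$\int Ug\le\|U\|_p\|g\|_1^{1-2/p}\|g\|_2^{2/p}$.
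\end{proof}

\section{The stochastic damped Navier-Stokes equations: uniform estimates}
For $\nu,\gamma>0$ and initial vorticity in $L^p$, $p\ge2$, equation
\eqref{vort} has a unique solution with paths in
$C([0,\infty);L^p)\cap L^2_{loc}(0,\infty;H^1)$, and it has invariant measures
\cite[Section 3]{BF14}. From now on $\mu^\nu$ is any invariant probability
measure on $H^0$. By Kolmogorov's extension theorem it is the marginal of a
stationary solution $\xi(t)=\xi^\nu(t)$, $t\in\R$. This solution is adapted to a
filtration $(\cF_t)$ for which the increments of $W$ are those of a Wiener
process. We first collect some standard facts.

\begin{proposition}\label{basic}
For every $p\ge2$,
\begin{equation}\label{mom}
\E\|\xi(t)\|_p^p\le(pQ/\gamma)^{p/2},\qquad\qquad
\cD^\nu+\gamma\E\|\xi(t)\|_2^2=Q .
\end{equation}
If \eqref{H} holds, then the paths of $\xi$ are continuous in $C^1(D)$.
\end{proposition}
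\begin{proof}
Let $\zeta(t)=\int_0^te^{(t-s)(\nu\Delta-\gamma)}dW(s)$. By Kolmogorov's
criterion this Gaussian field is continuous in $(t,x)$, and under \eqref{H} its
gradient is H\"older continuous in $(t,x)$. The difference $v=\xi-\zeta$ solves
\[
\partial_tv-\nu\Delta v+\gamma v=-\nabla\cdot(u\xi).
\]
Since $u\xi$ is continuous in $L^r$ for all $r<2$, the smoothing of the heat
semigroup shows that, for $t>0$, $v$ is continuous in $L^p$ for all $p<\infty$.
The same then holds for $u\xi$, so $v$ is continuous in $C^a$ for all $a<1$.
Under \eqref{H}, one more iteration gives continuity in $C^1$. By stationarity
the resulting properties of $\xi$ hold for all times.

For a deterministic initial datum in $L^p$, It\^o's formula shows, as in the
proof of \cite[Theorem 3.1]{BF14}, that $y=\E\|\xi\|_p^p$ satisfies
$y'\le-p\gamma y+p(p-1)Qy^{1-2/p}$. Hence
$\limsup_{t\to\infty}y\le(pQ/\gamma)^{p/2}$. Applying invariance to
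$\min\{\|\xi\|_p^p,n\}$ and letting $n\to\infty$, we get the first relation in
\eqref{mom}. The second one is It\^o's formula for $p=2$.
\end{proof}

It\^o's formula also gives the balance of the high frequencies,
\begin{equation}\label{balj}
\tfrac12dZ_j(\xi)+[\nu Z_j(\nabla\xi)+\gamma Z_j(\xi)]dt
=[\Pi_j(\xi)+Q_j]dt+\langle(I-S_j)\xi,dW\rangle ,
\end{equation}
where $Q_j=\sum_k(1-\chi(2^{-j}k))|k|^2q_k$ lies between $Q_{>2^{j+1}}$ and
$Q_{>2^j}$.

In the rest of this section we assume \eqref{H}. The constants $c,C>0$ may depend
on $\gamma$ and on the noise, but never on $\nu$ or on the choice of $\mu^\nu$.
We fix
\[
\epsilon=\frac\gamma{16C_0},\qquad b=\frac\sigma6 ,
\]
and for $\eta\in C^1(D)$ we define
\begin{align*}
G(\eta)&=\sup_{x\ne y}\ l(|x-y|)^2\big(e^{|\eta(x)-\eta(y)|/\epsilon}-1\big),\\
V(\eta)&=\sup_{x\ne y}\ |\eta(x)-\eta(y)|\,\log l(|x-y|).
\end{align*}
The first inequality of the next lemma is the key estimate.

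\begin{lemma}\label{maxp}
Let $\eta\in C([t_0,t_1];C^1)$ be, for $t>t_0$, a classical solution of
\begin{equation}\label{eta}
\partial_t\eta+u\cdot\nabla\eta+\gamma\eta=\nu\Delta\eta ,
\end{equation}
where $u$ is the velocity of $\xi=\eta+z$ and $\|z(t)\|_\infty\le\epsilon$. Then,
for $0<\alpha<1$,
\begin{align}
\tfrac d{dt}G(\eta)&\le-\tfrac\gamma2\,G(\eta),\label{dG}\\
\tfrac d{dt}V(\eta)&\le-\gamma V(\eta)+4C_0\|\xi\|_\infty\|\eta\|_\infty,\label{dV}\\
\tfrac d{dt}[\eta]_\alpha&\le(\alpha\|\nabla u\|_\infty-\gamma)[\eta]_\alpha .\label{dH}
\end{align}
The three functionals are continuous in time and $\frac d{dt}$ is the upper left
Dini derivative, so these inequalities can be integrated.
\end{lemma}
\begin{proof}
Each functional is the supremum of $F(d,r)$, with $d=\eta(x)-\eta(y)\ge0$ and
$r=|x-y|$, for a function $F\ge0$ increasing in $d$ and nonincreasing in $r$. As
$\eta\in C([t_0,t_1];C^1)$, this expression extends continuously by zero to
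$x=y$. So the supremum is attained and is continuous in time. At a time when it
vanishes there is nothing to prove.

Otherwise, lift a maximizing pair to points $x,y\in\R^2$ at Euclidean distance
$r$. The periodic distance never exceeds the Euclidean one, so $(x,y)$ is a local
maximum of the expression computed with the Euclidean distance. Its gradient in
$(x,y)$ therefore vanishes. Moreover $h\mapsto\eta(x+h)-\eta(y+h)$ has a maximum
at $h=0$, whence $\Delta\eta(x)\le\Delta\eta(y)$. Applying
$\partial_t+u(x)\cdot\nabla_x+u(y)\cdot\nabla_y$, we find at this pair
\begin{equation}\label{touch}
\partial_t[F(d,r)]\le-\gamma d\,\partial_dF+|u(x)-u(y)|\,|\partial_rF| .
\end{equation}
The left hand side bounds the upper left Dini derivative of the supremum. The
choice $F=dr^{-\alpha}$ gives \eqref{dH}. The choice $F=d\log l(r)$, with Lemma
\ref{BS}, gives \eqref{dV}.

Now take $F=l^2(e^s-1)$, where $s=d/\epsilon$ and $l=l(r)$. At the maximizing
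pair $F=G$, that is $s=\log(1+G/l^2)$. We have
\[
\frac{d\,\partial_dF}{F}=\frac s{1-e^{-s}}\ge1+\frac s2,\qquad\qquad
\frac{|\partial_rF|}F=\frac2{rl}.
\]
By the definition of $G$, Lemma \ref{BS} applies to $\xi$ with
$m(\lambda)=\epsilon\log(1+G/\lambda^2)+2\epsilon$. For $\lambda\le l$ we have
$\log(1+G/\lambda^2)\le s+2\log(l/\lambda)$. Therefore
\[
|u(x)-u(y)|\le C_0\,\epsilon\, r\,l\,(s+4).
\]
Inserting these bounds in \eqref{touch}, we get
\[
\frac{\partial_t[F(d,r)]}{G}\le-\gamma\Big(1+\frac s2\Big)+\frac\gamma8(s+4)
\le-\frac\gamma2 .\qedhere
\]
\end{proof}

We now split the stationary solution as $\xi=\eta+z$. Given a stopping time
$\tau$, let $\eta$ solve the linear equation \eqref{eta} for $t\ge\tau$, with
$\eta(\tau)=\xi(\tau)$ and with $u$ the velocity of $\xi$. By Proposition
\ref{basic} and linear parabolic theory, $\eta$ has the regularity required in
Lemma \ref{maxp}. The remainder $z=\xi-\eta$ is adapted, is continuous in $C^1$,
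has zero mean and solves
\begin{equation}\label{zeq}
dz+[-\nu\Delta z+u\cdot\nabla z+\gamma z]dt=dW,\qquad z(\tau)=0 .
\end{equation}
Put $\rho(t)=2C_0\int_\tau^t\|\xi(t')\|_\infty dt'$. Let $\tau'$ be the first
time $t>\tau$ at which one of the following occurs:
\[
\text{(a) }\ \|z(t)\|_{C^b}=\epsilon,\qquad
\text{(b) }\ \rho(t)=1,\qquad
\text{(c) }\ t\in\Z .
\]
At time $\tau'$ we restart the construction, so $z$ and $\rho$ are reset to zero.
We begin this procedure at every integer time, and we call the restarting times
\emph{kicks}. Thus $\|z\|_{C^b}\le\epsilon$ at all times, $\eta$ solves
\eqref{eta} between kicks, and at each kick $\eta$ jumps by a function whose
$C^b$-norm is at most $\epsilon$. Let $X_i-1$ be the number of kicks of type (a)
in $(i-1,i]$; it is $\cF_i$-measurable.

\begin{proposition}\label{kicks}
Almost surely the kicks do not accumulate, and
\begin{equation}\label{subg}
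\E\big[e^{cX_i^2}\,\big|\,\cF_{i-1}\big]\le C\qquad\forall i\in\Z .
\end{equation}
\end{proposition}
\begin{proof}
Consider one step $[\tau,\tau']$, before the resetting. Write
$\delta_hf(x)=f(x+h)-f(x)$ and $l=l(|h|)$, and set
\[
s(t)=\sigma e^{-\rho(t)}\in[2b,\sigma],\qquad
Y(t,x,h)=e^{s(t)l}\,\delta_hz(t,x).
\]
The vector field $\mathbf u=(u(x),\delta_hu(x))$ is divergence free on
$D\times D$. By \eqref{zeq},
\[
dY+[\mathbf u\cdot\nabla_{x,h}Y-\nu\Delta_xY+\Gamma Y]dt=e^{sl}\,d(\delta_hW),
\]
where, by Lemma \ref{BS},
\[
\Gamma=\gamma+2C_0\|\xi\|_\infty\,s\,l-s\,\delta_hu\cdot\nabla_hl\ \ge\ \gamma .
\]
By \eqref{incr}, the quadratic variation of the noise term grows at a rate
bounded by $C$, uniformly in $(x,h)$.

For $\theta>0$ let $\Psi=\iint\cosh(\theta Y)\,dx\,dh$. We have
$|Y|\le C\|z\|_{C^1}|h|^{1-\sigma}$ and
$|\nabla_{x,h}Y|\le C\|z\|_{C^1}|h|^{-\sigma}$, and the last function is square
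integrable. So It\^o's formula applies to $\Psi$: one mollifies in $(x,h)$ and
stops when $\|z\|_{C^1}+\|\xi\|_\infty$ is large. The transport term integrates
to zero, and the terms containing $\nu$ and $\Gamma$ are nonpositive. Hence
\[
d\Psi\le C\theta^2\Psi\,dt+d(\text{local martingale}),\qquad\Psi(\tau)=1,
\]
and so $\E[\Psi(\tau')e^{-C\theta^2(\tau'-\tau)}\,|\,\cF_\tau]\le1$.

We always have $\Psi\ge1$. Let $q=4/b$. Since $s\ge2b$ and $z$ has zero mean, the
embedding $W^{3b/2,q}\subset C^b$ gives
$\|z\|_{C^b}\le C\|Y\|_{L^q(D\times D)}$. If $\tau'$ is of type (a), it follows
that $\|Y(\tau')\|_{L^q}\ge2c_1$ for a constant $c_1>0$. Then
\[
\Psi(\tau')\ge\sum_{2n\ge q}\frac{(2c_1\theta)^{2n}}{(2n)!}\ge e^{c_1\theta}
\]
for all $\theta$ larger than a constant $\theta_0$. We conclude that
\[
\E\Big[\exp\big(c_1\theta\,1_{\{\tau'\text{ is of type (a)}\}}
-C\theta^2(\tau'-\tau)\big)\,\Big|\,\cF_\tau\Big]\le1 .
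\]
We iterate this over the successive steps in $[i-1,i]$, whose total length is at
most one. Fatou's lemma gives
$\E[e^{c_1\theta(X_i-1)}|\cF_{i-1}]\le e^{C\theta^2}$ for $\theta\ge\theta_0$.
Optimizing in $\theta$ yields a Gaussian bound on the conditional tail of $X_i$,
hence \eqref{subg}. Finally, the number of kicks of type (b) in $(i-1,i]$ is at
most $2C_0\int_{i-1}^i\|\xi\|_\infty dt<\infty$.
\end{proof}

For a sequence $y=(y_j)_{j\in\Z}$, define its average over the past by
\[
(\cA y)_i=(1-e^{-\gamma/4})\sum_{j\le i}e^{-\gamma(i-j)/4}y_j .
\]
Then $(\cA^2y)_i=\sum_{n\ge0}\pi_ny_{i-n}$ for some probability weights $\pi_n$.
Functions of sequences are taken termwise. We put $R=\cA X\ge1$.

\begin{proposition}\label{path}
Almost surely, for every $i\in\Z$, there are at most $CR_i$ kicks in $(i-1,i]$.
Moreover, for $t\in[i-1,i]$ and $p\ge4$,
\begin{align}
\|\xi(t)\|_\infty+\|\eta(t)\|_\infty&\le CR_i,\label{sup}\\
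\|\nabla u(t)\|_\infty&\le\Lambda_i:=C(\cA^2e^{CX})_i,\label{lip}\\
\|\nabla u(t)\|_p&\le C\frac p{\log p}\,(\cA^2X^2)_i .\label{plog}
\end{align}
\end{proposition}
\begin{proof}
Let $y=\|\eta\|_\infty+\epsilon\rho$. Between kicks, the maximum principle gives
\[
y'\le-\gamma\|\eta\|_\infty+\frac\gamma8(\|\eta\|_\infty+\epsilon)
\le-\frac\gamma2y+\gamma\epsilon .
\]
At a kick of type (b) the function $y$ does not increase, because $\rho$ drops
from $1$ to $0$. At each of the other kicks it increases by at most $\epsilon$,
and there are at most $X_j$ of those in $(j-1,j]$. So, for integers $-n<i-1$,
\[
y(t)\le e^{-\gamma(t+n)/2}\|\xi(-n)\|_\infty+CR_i .
\]
By stationarity the first term tends to zero in probability as $n\to\infty$,
hence almost surely along a subsequence. This proves \eqref{sup}. The bound on
the number of kicks follows, since this number is at most
$X_i+2C_0\int_{i-1}^i\|\xi\|_\infty dt$. Below we discard the initial terms in
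the same way.

A kick in $(j-1,j]$ increases $G(\eta)$ by at most
\[
e^{2\|\eta\|_\infty/\epsilon}\sup_{0<r<5}l(r)^2\big(e^{r^b}-1\big)\le Ce^{CR_j}.
\]
So \eqref{dG} yields $G(\eta(t))\le C\sum_{j\le i}e^{-\gamma(i-j)/2}R_je^{CR_j}$.
Taking square roots and using Jensen's inequality,
\[
\sqrt{G(\eta(t))}\le C(\cA e^{CR})_i\le C(\cA^2e^{CX})_i .
\]
We apply Lemma \ref{BS} with
$m(\lambda)=\epsilon\log(1+G/\lambda^2)+\epsilon15^be^{-b\lambda}$. Since
$\int_0^\infty\log(1+G/\lambda^2)d\lambda=\pi\sqrt G$, we get
\begin{equation}\label{lipG}
\|\nabla u\|_\infty\le C\big(1+\sqrt{G(\eta)}\big),
\end{equation}
and \eqref{lip} follows.

Each kick increases $V(\eta)$ by at most $C$, and $V(z)\le C$. So \eqref{dV} and
\eqref{sup} give
\[
V(\xi(t))+\|\xi(t)\|_\infty\le C(\cA R^2)_i\le C(\cA^2X^2)_i .
\]
For $j\ge2$, splitting the kernel of $S_j$ at $|h|=2^{-j/2}$, we find
\[
\|\xi-S_j\xi\|_\infty\le C\,\frac{V(\xi)+\|\xi\|_\infty}{\log j}.
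\]
Also $\|\nabla S_ju\|_\infty\le\sum_{n=0}^j\|\nabla P_nu\|_\infty
\le Cj\|\xi\|_\infty$. By \eqref{CZ},
\[
\|\nabla u\|_p\le Cj\|\xi\|_\infty+Cp\|\xi-S_j\xi\|_\infty .
\]
The choice $j=\lceil\sqrt p\,\rceil$ gives \eqref{plog}.
\end{proof}

\begin{theorem}\label{holder}
Let $\gamma>0$ and assume \eqref{H}. There exists $\alpha\in(0,b]$ such that, for
every $q\ge1$,
\[
\E\sup_{0\le t\le1}\|\nabla u^\nu(t)\|_\infty^q\le C_q,\qquad
\E\log^q\Big(2+\sup_{0\le t\le1}\|\xi^\nu(t)\|_{C^\alpha}\Big)\le C_q .
\]
The numbers $\alpha$ and $C_q$ do not depend on $\nu>0$ or on the choice of
$\mu^\nu$.
\end{theorem}
\begin{proof}
By \eqref{subg}, all the moments of $e^{CX_j}$ are bounded. So the first estimate
follows from \eqref{lip}.

Let $d_j=e^{CX_j}-\E[e^{CX_j}|\cF_{j-1}]$. These are martingale differences with
bounded moments of every order. By \eqref{subg} there is a constant $\bar\Lambda$
such that $\Lambda_i\le\bar\Lambda+C(\cA^2d)_i$. The inequalities of Minkowski
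and Burkholder give, for $q>2$,
\[
\Big\|\sum_{-n<i\le0}(\cA^2d)_i\Big\|_{L^q(\Omega)}
\le\sum_{k\ge0}\pi_k\Big\|\sum_{-n<i\le0}d_{i-k}\Big\|_{L^q(\Omega)}
\le C_q\sqrt n .
\]
Hence the random variable
\[
\Sigma=\sup_{n\ge0}\Big(\sum_{-n<i\le0}\Lambda_i-(\bar\Lambda+1)n\Big)\ge0
\]
satisfies $P(\Sigma>x)\le C_q\sum_{n\geq 1}n^{q/2}(n+x)^{-q}\le C_qx^{1-q/2}$ for
$x\ge1$. So all its moments are bounded.

Take $\alpha=\min\{b,\gamma/(2\bar\Lambda+2)\}$ and $t\in[-1,0]$. A kick in
$(j-1,j]$, $j\le0$, increases $[\eta]_\alpha$ by at most $C$. By \eqref{dH}, up
to time $t$ this contribution is multiplied by at most
\[
\exp\Big(\alpha\sum_{i=j}^0\Lambda_i-\gamma(|j|-1)\Big)
\le Ce^{\alpha\Sigma}e^{-\gamma|j|/2}.
\]
The contribution of $[\xi(-n)]_\alpha$ tends to zero in probability for the same
reason. Summing over the kicks and using \eqref{sup}, we get
\[
\sup_{-1\le t\le0}\|\xi(t)\|_{C^\alpha}\le Ce^{\alpha\Sigma}(\cA R)_0 .
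\]
The second estimate follows by stationarity.
\end{proof}

\section{The limit of vanishing viscosity}
We start from the balance equation for the functional $\Phi$ of \eqref{Phi}. By
\eqref{balj} and It\^o's formula for $\|\xi\|_2^2$,
\begin{equation}\label{balPhi}
\tfrac12d\Phi(\xi)+[\nu\Phi(\nabla\xi)+\gamma\Phi(\xi)]dt
=[\Pi(\xi)+Q_\omega]dt+d(\text{martingale}),
\end{equation}
where $Q_\omega=\sum_k\omega(k)|k|^2q_k\le Q+e^pQ_{>2^{j_0}}$. Moreover
\[
\|\nabla\xi\|_2^2\le4^{j_0+J}\|\xi\|_2^2+e^{-p}\Phi(\nabla\xi).
\]
Taking expectations and using stationarity and \eqref{mom}, we obtain
\begin{equation}\label{star}
\cD^\nu\le4^{j_0+J}\frac{\nu Q}\gamma+Q_{>2^{j_0}}
+e^{-p}\big[Q+\E\Pi(\xi)-\gamma\E\Phi(\xi)\big].
\end{equation}
Our first result needs only $Q<\infty$.

\begin{theorem}\label{thm-range}
There are absolute constants $c,C>0$ with the following property. For all
$\nu,\gamma>0$ and $N\ge1$ such that $\ell:=\log\frac\gamma{\nu N^2}\ge0$,
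\[
\cD^\nu\le Q_{>N}+CQ\exp\Big(-c\min\Big\{\ell,
\Big(\frac{\gamma^3\ell^2}Q\Big)^{1/5}\Big\}\Big).
\]
In particular, \eqref{range} holds for every fixed noise with $Q<\infty$.
\end{theorem}
\begin{proof}
Choose
\[
j_0=\lceil\log_2N\rceil,\qquad J=\lceil\ell/4\rceil,\qquad
p=c\min\{\ell,(\gamma^3\ell^2/Q)^{1/5}\},
\]
with $c\le1/32$, so that $p\le J/8$. If $p<4$, the estimate follows from
$\cD^\nu\le Q$. Otherwise Lemma \ref{wflux}, H\"older's inequality, \eqref{CZ}
and \eqref{mom} give
\begin{align*}
\E|\Pi|&\le C\frac pJ\,(\E\|\nabla u\|_p^p)^{1/p}\,(\E\Phi)^{1-2/p}\,
(\E\|\xi\|_4^4)^{1/p}\\
&\le C\frac{p^{5/2}}J\sqrt{\frac Q\gamma}\,\Big(\E\Phi+\frac Q\gamma\Big)
\le Cc^{5/2}(\gamma\E\Phi+Q).
\end{align*}
For $c$ small we get $\E\Pi-\gamma\E\Phi\le Q$. Then \eqref{star} yields
$\cD^\nu\le16Qe^{-\ell/2}+Q_{>N}+2Qe^{-p}$, which proves the estimate.

In the regime \eqref{range}, for fixed $N$ we eventually have
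$\ell\ge\frac12|\log\nu|$, and so $\gamma^3\ell^2\to\infty$. Hence
$\limsup\cD^\nu\le Q_{>N}$, and we let $N\to\infty$.
\end{proof}

For fixed $\gamma$, the estimates of Section 3 give a better rate.

\begin{theorem}\label{thm-mean}
Let $\gamma>0$ and assume \eqref{H}. Then \eqref{meanrate} holds for
$0<\nu\le1/3$, with $c,C>0$ depending only on $\gamma$ and on the noise.
\end{theorem}
\begin{proof}
Let $L=|\log\nu|$, $j_0=J=\lfloor L/8\rfloor$ and $p=\kappa\sqrt{L\log L}$, where
$\kappa\in(0,1)$ is a small constant fixed below. Since $\cD^\nu\le Q$, we may
assume that $L$ is large, depending on $\kappa$. Then $4\le p\le J/8$ and
$\log p\ge\frac12\log L$. By \eqref{H} we have $Q_\omega\le C$, and the first two
terms of \eqref{star} are at most $C\nu^c$. So it suffices to prove that
$\E|\Pi|\le Ce^{15p/16}$.

By Lemma \ref{wflux},
\[
2|\Pi(\xi(t))|\le a(t)\,[\Phi(\xi(t))+\|\xi(t)\|_4^2],\qquad
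a(t):=C\frac pJ\|\nabla u(t)\|_p .
\]
By \eqref{plog}, $a(t)\le C\kappa^2(\cA^2X^2)_i$ on $[i-1,i]$. In particular all
the moments of $a(t)$ are bounded. Let $T=\lceil p/\gamma\rceil$ and
$I(t)=\int_0^ta(s)ds$. If $\kappa$ is small enough, Jensen's inequality and
\eqref{subg} give
\[
\E e^{I(T)}\le\sum_{n\ge0}\pi_n\,\E\exp\Big(C\kappa^2\sum_{i=1}^TX_{i-n}^2\Big)
\le e^{C\kappa^2T}\le e^{p/4}.
\]
Hence $P(I(T)>p/2)\le e^{-p/4}$.

By \eqref{balPhi}, the process $\tilde\Phi=e^{-I}\Phi(\xi)$ satisfies
\[
d\tilde\Phi\le[-2\gamma\tilde\Phi+a\|\xi\|_4^2+2Q_\omega]dt+d(\text{martingale}).
\]
Since $\Phi(\xi)\le e^p\|\xi\|_2^2$, we get
$\E\tilde\Phi(T)\le e^{p-2\gamma T}Q/\gamma+C\le C$. Distinguishing whether
$I(T)\le p/2$ or not,
\[
\E\Phi(\xi(T))\le e^{p/2}\,\E\tilde\Phi(T)+e^p(\E\|\xi\|_2^4)^{1/2}e^{-p/8}
\le Ce^{7p/8}.
\]
Finally, at time $T$,
\[
2\E|\Pi|\le(\E\Phi)^{1/2}\big(e^p\,\E[a^2\|\xi\|_2^2]\big)^{1/2}+C
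\le Ce^{15p/16}.\qedhere
\]
\end{proof}

We come to the main result.

\begin{theorem}\label{main}
Let $\gamma>0$ and $Q<\infty$, and let $\{\mu^\nu\}_{0<\nu\le1}$ be any family of
invariant measures. The following are equivalent:
\begin{itemize}
\item[i)] the noise satisfies \eqref{H};
\item[ii)] for some $\alpha>0$, the random variables
$\nu^{1-\alpha}\int_0^1\|\nabla\xi^\nu(t)\|_2^2\,dt$, $0<\nu\le1$, are bounded
in probability.
\end{itemize}
In this case, with $\alpha$ as in Theorem \ref{holder}, for every $q\ge1$
\begin{equation}\label{power}
\sup_{0<\nu\le1}\int\log^q\Big(2+\frac{\nu\|\nabla\xi\|_2^2}{\nu^\alpha}\Big)
d\mu^\nu(\xi)<\infty .
\end{equation}
In particular, the geometric mean of the dissipation satisfies
\[
\exp\int\log\big(\nu\|\nabla\xi\|_2^2\big)\,d\mu^\nu(\xi)\le C\nu^\alpha .
\]
\end{theorem}
\begin{proof}
Assume i), and choose $j$ with $1\le4^j\nu<4$. Suppose that
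$\|\xi\|_{C^\alpha}\le A$, where $A\ge2$. Then
$\|P_i\xi\|_\infty\le CA2^{-\alpha i}$ and $\|\nabla u\|_\infty\le CA$. Since
$\alpha<1/4$, Lemma \ref{flux} gives $|\Pi_j(\xi)|\le CA^3\nu^\alpha$. We also
have
\[
Z_j(\xi)+\nu\langle S_j\nabla\xi,\nabla\xi\rangle\le CA^2\nu^\alpha,\qquad
Q_j\le C\nu^\alpha .
\]
Let $T_A=\min\{1,\inf\{t\ge0:\|\xi(t)\|_{C^\alpha}\ge A\}\}$. We integrate
\eqref{balj} over $[0,T_A]$ on the event $\{T_A>0\}\in\cF_0$ and take
expectations. This gives
\[
\nu\,\E\int_0^{T_A}\|\nabla\xi\|_2^2\,dt\le CA^3\nu^\alpha .
\]
By Markov's inequality and Theorem \ref{holder}, for every $q$,
\[
P\Big(\nu^{1-\alpha}\int_0^1\|\nabla\xi\|_2^2\,dt>A^4\Big)
\le\frac CA+P(T_A<1)\le\frac{C_q}{(\log A)^q}.
\]
This proves ii). The function $\phi(x)=\log^q(e^q+x)$ is concave on $[0,\infty)$.
So stationarity, Jensen's inequality and the last estimate give
\[
\int\phi\big(\nu^{1-\alpha}\|\nabla\xi\|_2^2\big)d\mu^\nu
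\le\E\,\phi\Big(\nu^{1-\alpha}\int_0^1\|\nabla\xi\|_2^2\,dt\Big)\le C_q,
\]
which implies \eqref{power}.

Conversely, assume ii); we may take $\alpha\le1$. Given $j\ge0$, let
$\nu=2^{-j/4}$. By \eqref{mom},
\[
\E\|(I-S_j)\xi\|_2^2\le\E Z_j(\xi)\le4^{-j}Q/\nu=Q\nu^7 .
\]
Moreover
\[
|\Pi_j|\le\|u\|_\infty\|\nabla\xi\|_2\|(I-S_j)\xi\|_2
\le C2^{-j/2}\|\xi\|_4^{3/2}\|\nabla\xi\|_2^{3/2},
\]
so that $\E|\Pi_j|\le C2^{-j/2}\nu^{-3/4}\le C\nu$. Integrating \eqref{balj} over
$[0,1]$, we obtain
\[
Q_j\le\nu\int_0^1\|\nabla\xi\|_2^2\,dt+r_j,\qquad\E|r_j|\le C\nu .
\]
By ii), the right hand side is at most $C\nu^\alpha$ with positive probability,
for a constant $C$ independent of $j$. The left hand side is deterministic. Hence
$Q_{>2^{j+1}}\le C2^{-\alpha j/4}$ for all $j$, and \eqref{H} holds for every
$\sigma<\alpha/8$.
\end{proof}

The uniform estimates pass to the limit measures of \cite{BF14}.

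\begin{corollary}
Let $\gamma>0$ and assume \eqref{H}. Then $\{\mu^\nu\}_{\nu>0}$ is tight in
$C(D)$. Every limit point $\mu^0$ as $\nu\to0$ satisfies $\mu^0(C^\alpha)=1$ and
$\int\|\nabla u\|_\infty^q\,d\mu^0<\infty$ for all $q\ge1$. Moreover, for
$\nu\le1/3$,
\[
0\le\int\|\xi\|_2^2\,d\mu^0-\int\|\xi\|_2^2\,d\mu^\nu
\le C\exp\Big(-c\sqrt{|\log\nu|\,\log|\log\nu|}\Big).
\]
\end{corollary}
\begin{proof}
Closed balls of $C^\alpha$ are compact in $C(D)$. The functions
$\|\xi\|_{C^\alpha}$ and $\|\nabla u\|_\infty$ are lower semicontinuous on
$C(D)$. So Theorem \ref{holder} gives the first assertions. By \eqref{mom},
$\|\xi\|_2^2$ is uniformly integrable. Since $\cD^\nu\to0$, we get
$\gamma\int\|\xi\|_2^2d\mu^0=Q$. The difference above is therefore
$\cD^\nu/\gamma$, and Theorem \ref{thm-mean} applies.
\end{proof}

For a deterministic force, which is the periodic version of the problem in
\cite{CR}, the power law holds for the long time averages themselves.

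\begin{corollary}\label{det}
Let $\gamma>0$, and replace $dW$ in \eqref{vort} by $f\,dt$, where
$f\in C^\sigma(D)$ has zero mean and $0<\sigma<1$. There are $\alpha,C>0$,
depending only on $\gamma$, $\sigma$ and $\|f\|_{C^\sigma}$, such that for all
$0<\nu\le1$ and all initial data in $H^0$
\[
\limsup_{t\to\infty}\|\xi(t)\|_{C^\alpha}\le C,\qquad
\limsup_{T\to\infty}\frac\nu T\int_0^T\|\nabla\xi\|_2^2\,dt\le C\nu^\alpha .
\]
\end{corollary}
\begin{proof}
The solution is classical for $t>0$, and
$\limsup\|\xi\|_\infty\le\|f\|_\infty/\gamma$. We repeat the proof of Lemma
\ref{maxp} with $\eta=\xi$ and $z=0$. The force adds $|f(x)-f(y)|\,\partial_dF$
to the right hand side of \eqref{touch}. So, for $\alpha\le\sigma$,
\[
\tfrac d{dt}G(\xi)\le-\tfrac\gamma2G(\xi)+Ce^{2\|\xi\|_\infty/\epsilon},\qquad
\tfrac d{dt}[\xi]_\alpha\le(\alpha\|\nabla u\|_\infty-\gamma)[\xi]_\alpha+[f]_\alpha .
\]
The first inequality and \eqref{lipG} bound $\limsup\|\nabla u\|_\infty$. The
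second one then bounds $\limsup[\xi]_\alpha$ for a small $\alpha<1/4$. In
\eqref{balj} the noise terms are replaced by $\langle(I-S_j)\xi,f\rangle dt$, and
$|\langle(I-S_j)\xi,f\rangle|\le C4^{-\alpha j}$ for large times. We average in
time, with $1\le4^j\nu<4$, and use the bounds from the beginning of the proof of
Theorem \ref{main}.
\end{proof}

\begin{remark}\label{rem-final}
i) By \eqref{mom} and the Poincar\'e inequality,
$\cD^\nu\ge\nu Q/(\nu+\gamma)$. So the mean dissipation cannot vanish faster than
a power of $\nu$. For white noise we have not been able to decide whether
$\cD^\nu\le C\nu^\alpha$. Theorem \ref{holder} controls only logarithmic moments
of $\|\xi\|_{C^\alpha}$, and Theorem \ref{main} shows that a failure of this
bound could only come from events of vanishing probability. We do not claim that
our exponent $\alpha$ is optimal.

ii) The exponent $2/3$ in \eqref{range} agrees with the phenomenology of the
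direct cascade. Kraichnan's spectrum $Q^{2/3}k^{-3}(\log k)^{-1/3}$ \cite{Kr},
extended up to $k\sim\nu^{-1/2}$, carries an enstrophy of order
$Q^{2/3}|\log\nu|^{2/3}$. Friction is then negligible in the enstrophy balance
exactly when $\gamma|\log\nu|^{2/3}\ll Q^{1/3}$. This is only a heuristic: we do
not prove that an anomaly occurs in that regime.
\end{remark}

\end{document}
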